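\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\hole}{[\,\cdot\,]}

\title{Limit Laws for Tree Recursions with Countably Many Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evaluate a large random tree from its leaves to its root, giving each node a value that depends on the values of its children. Broutin, Devroye and Fraiman proved a limit law for the root value when there are finitely many values. They asked whether it extends to countably many, provided that the Markov chain along the spine is positive recurrent.

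We answer this question for conditioned critical Galton--Watson trees with finite variance or in a stable domain of attraction, and for random terms over a finite signature. We show that:
\begin{enumerate}[(a)]
\item the root value converges in total variation, along the residue classes of an explicit modulus, iff the spine chain has a stationary distribution, and otherwise every value has density zero;
\item this fails for some critical offspring distributions;
\item every set of first-order sentences closed under logical equivalence has an asymptotic density, when the language is finite and relational and variables are written as de Bruijn indices.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Many parameters of a rooted tree can be computed from the leaves upward. In 1997 Woods \cite{Woods} studied rules that color each node according to the colors of its children, and used them to prove limit laws for monadic second-order sentences. In the same year Lefmann and Savick\'y \cite{LS} showed that the Boolean function computed by a large random and/or formula has a limiting distribution. In both settings there are finitely many values. Their generating functions therefore satisfy a finite system of equations, and singularity analysis is available (see \cite{CFGG} and \cite[Chapter VII]{FS}).

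In 2000 Moczurad, Tyszkiewicz and Zaionc \cite{MTZ} began the study of the \emph{density of truth} of a propositional logic, that is, the limiting proportion of theorems among the formulas of size $n$ in a fixed finite set of variables. Here the value of a formula is its class under provable equivalence. Kostrzycka treated logics with finitely many classes \cite{Ko09}, and intuitionistic logic in one variable \cite{Ko08}. Most non-classical logics have infinitely many classes, and papers such as \cite{GIZ} work with upper and lower densities instead. There is a theory of infinite systems of equations \cite{DGM}, but it assumes that the Jacobian is a compact operator.

In 2018 Broutin, Devroye and Fraiman \cite{BDF} considered recursions on a critical Galton--Watson tree with finite variance, conditioned to have $n$ nodes. Near its root such a tree looks like an infinite path, the \emph{spine}, with independent trees attached. The values along the spine form a Markov chain. They proved that the root value converges in law if the set of values is finite and the chain is \emph{coalescent}, meaning that any two copies driven by the same randomness eventually agree. In item (iii) of their closing section they asked about countably infinite sets of values, and suggested that the result might survive if the chain is also positive recurrent.\footnote{The same item asks about values in a real interval. We do not treat that case.}

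The difficulty is that the top of the tree no longer determines the root value. The spine is fed from below by a huge subtree, whose value may be so remote that the chain has no time to forget it. Section \ref{revisited} shows that this does happen for certain offspring distributions of infinite variance.

Our main result, Theorem \ref{main}, shows that it cannot happen in the setting of \cite{BDF}. The existence of a positive recurrent state is both necessary and sufficient for a limit law along residue classes. Coalescence is not needed, and neither is irreducibility or compactness. The chain enters as the Jacobian of an infinite system of equations, which is a stochastic matrix at the singularity. The proof follows the chain upward from a small subtree of known value, so that the huge subtree never has to be evaluated.

\subsection{Outline}
Section \ref{signatures} introduces the trees and the rules for evaluating them. Section \ref{jacobian} studies the Jacobian and ends with Theorem \ref{main}. Section \ref{revisited} answers the question from \cite{BDF} and gives the counterexample. Section \ref{logic} contains the applications to logic, and Section \ref{open} lists some open problems. Appendix \ref{examples} has short examples, and Appendix \ref{background} states the classical results that are used.

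\section{Regular Signatures}\label{signatures}

A \emph{signature} is a countable set of symbols $f$, each with an arity $k(f)\ge0$, an integer size $|f|\ge1$ and a weight $w(f)>0$. We require a symbol of arity $0$ and a symbol of arity at least $2$. A \emph{term} is a finite ordered tree in which a node labeled $f$ has $k(f)$ children. Sizes add over the nodes and weights multiply. The generating function $T(x)$ of the terms satisfies $T(x)=G(x,T(x))$, where
\[
G(x,y)\ :=\ \sum_f w(f)\,x^{|f|}y^{k(f)}.
\]
The signature is \emph{critical} if for some $\rho>0$ one has $\tau:=T(\rho)<\infty$ and $G_y(\rho,\tau)=1$.

We also allow terms to have \emph{holes}, which are leaves of size $0$ and weight $1$. A term with one hole is a \emph{context}. The \emph{mass} of a term of size $n$ is its weight times $\rho^n$. Let $t(n)$, $u(n)$ and $v(n)$ be the total mass of the terms of size $n$ with no hole, one hole, and two numbered holes, respectively.

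Let $r$ be the size of some term without holes, and let $q$ be the gcd of the differences of the sizes of such terms. Then $t$, $u$ and $v$ vanish off $r+q\Z$, $q\Z$ and $-r+q\Z$, respectively.

\begin{definition}\label{regular}
A critical signature is \emph{regular} if there are $\beta\in(0,1)$ and $c>0$ such that, as $n\to\infty$ in $r+q\Z$,
\begin{enumerate}[(a)]
\item $t(n)$ is regularly varying of index $\beta-2$,
\item $u(n-r)\sim c\,n\,t(n)$ and $v(n-2r)\sim c^2n^2\,t(n)$.
\end{enumerate}
\end{definition}

In particular, a fixed shift of the argument by a multiple of $q$ changes each of $t,u,v$ by a factor tending to $1$. The usual families of trees are regular, by standard estimates.

\begin{proposition}\label{families}
A signature is regular in each of the following cases.
\begin{enumerate}[(a)]
\item The equations $y=G(x,y)$, $1=G_y(x,y)$ have a positive solution in the interior of the domain of convergence of $G$. This holds for every finite signature.
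\item There is one symbol, of size $1$ and weight $\Prob(\xi=k)$, for each arity $k$ in the support of an offspring distribution $\xi$. Here $\E\xi=1$, $\Prob(\xi=1)<1$, and $\xi$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. This includes finite variance.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The solution is $(\rho,T(\rho))$, with $\rho$ the radius of convergence of $T$, and a solution exists when $G$ is a polynomial \cite{MM,BBY10}. By \cite{BBY06} and \cite[\S VII.4]{FS}, the singularities of $T$ on $|x|=\rho$ are the $q$ points with $x^q=\rho^q$. Near $\rho$ the function $T$ is a convergent power series in $\sqrt{1-x/\rho}$ that begins $\tau-\gamma\sqrt{1-x/\rho}$, with $\gamma>0$.

Terms with one hole and with two holes have the generating functions
\[
U(x)\ =\ \frac1{1-G_y(x,T(x))}\qquad\text{and}\qquad G_{yy}(x,T(x))\,U(x)^3 .
\]
At the other points of the closed disc one has $|T(x)|<\tau$, so the denominator does not vanish there. Near $\rho$ it is asymptotic to $\kappa\sqrt{1-x/\rho}$, where $\kappa=\gamma\,G_{yy}(\rho,\tau)$. Singularity analysis gives, on the respective residue classes,
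\[
t(n)\sim\frac{q\gamma}{2\sqrt\pi}\,n^{-3/2},\qquad
u(n)\sim\frac{q}{\kappa\sqrt\pi}\,n^{-1/2},\qquad
v(n)\sim\frac{2q}{\gamma\kappa^2\sqrt\pi}\,n^{1/2}.
\]
So we can take $\beta=1/2$ and $c=2/(\gamma\kappa)$.

(b) Here $\rho=\tau=r=1$, and $q$ is the span of $\xi$. Let $Z_n$ be a sum of $n$ independent copies of $\xi$. Apply Lagrange inversion to $y=z+x\,\E y^\xi$, where $z$ marks holes. This gives
\[
t(n)=\frac{\Prob(Z_n=n-1)}n,\qquad u(n)=\Prob(Z_n=n),\qquad v(n)=(n+1)\Prob(Z_n=n+1).
\]
By Proposition \ref{LLT} we can take $\beta=1-1/\alpha$ and $c=1$.
\end{proof}

\subsection{Rules}
Let $A$ be a countable set. A \emph{rule} assigns to each symbol $f$ and each $\mathbf a\in A^{k(f)}$ a probability distribution $K_f(\mathbf a;\cdot)$ on $A$. A node labeled $f$, whose children have the values $\mathbf a$, draws its own value from $K_f(\mathbf a;\cdot)$ using fresh randomness. The value of a term is the value of its root. A deterministic rule is simply an algebra.

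Let $t_a(n)$ be the sum, over the terms of size $n$, of the mass times the probability of the value $a$. Then
\[
\nu_n(a)\ :=\ t_a(n)/t(n)
\]
is the law of the value of a term of size $n$ chosen in proportion to its weight. In case (b) of Proposition \ref{families} this term is the conditioned Galton--Watson tree.

As in \cite{BDF}, we delete from $A$ all values that no term can take. We write $\|\cdot\|$ for the norm of $\ell^1(A)$. The \emph{modulus} of the rule is
\[
d\ :=\ \gcd\{m-m' : t_a(m)>0\text{ and }t_a(m')>0\text{ for some }a\}.
\]
It is a multiple of $q$, and it is $0$ when the value determines the size.

\section{The Jacobian as a Markov Chain}\label{jacobian}

Throughout this section the signature is regular and the rule is arbitrary. The series $T_a(x)=\sum_nt_a(n)(x/\rho)^n$ form a solution $\bT(x)$ of the system
\begin{equation}\label{system}
y_b\ =\ G_b(x,\mathbf y)\ :=\ \sum_fw(f)\,x^{|f|}\sum_{\mathbf a}K_f(\mathbf a;b)\,y_{a_1}\cdots y_{a_{k(f)}}\qquad(b\in A).
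\end{equation}
Put
\[
P(a,b)\ :=\ \frac{\partial G_b}{\partial y_a}\big(\rho,\bT(\rho)\big).
\]
Since $\sum_bG_b(x,\mathbf y)=G(x,\sum_ay_a)$, every row of $P$ has sum $G_y(\rho,\tau)=1$.

This stochastic matrix has a direct description. Call a context \emph{elementary} if its hole is a child of its root. The masses of the elementary contexts add up to $G_y(\rho,\tau)=1$. Let $C_1,C_2,\ldots$ be independent elementary contexts with these probabilities. Given $X_0$, let $X_h$ be the value of $C_h$ when its hole has the value $X_{h-1}$, and let $S_h=|C_1|+\cdots+|C_h|$. Then $(X_h)$ is a Markov chain with matrix $P$. For Galton--Watson trees it is the spine chain of \cite{BDF}. We write $\Prob_a$ and $\E_a$ when $X_0=a$.

Every context is a composition of elementary contexts in exactly one way. Hence
\[
u_{ab}(n)\ :=\ \sum_{h\ge0}\Prob_a(X_h=b,\ S_h=n)
\]
is the sum, over the contexts of size $n$, of the mass times the probability of turning $a$ into $b$. In particular $\sum_bu_{ab}(n)=u(n)$.

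\subsection{Starting the chain at a small subterm}
The first lemma says that a large random term can be viewed as a random context applied to any prescribed value. It rests on the concentration of the number of fringe subtrees of a given kind, a phenomenon that goes back to Aldous \cite{Aldous}.

\begin{lemma}\label{marking}
If $t_a(m)>0$ then, as $n\to\infty$ in $q\Z$,
\[
\sum_b\Big|\nu_{n+m}(b)-\frac{u_{ab}(n)}{u(n)}\Big|\ \longrightarrow\ 0 .
\]
\end{lemma}

\begin{proof}
Evaluate a random term of size $n+m$, and let $V$ be its value. Let $N$ be the number of nodes whose subterm has size $m$ and value $a$. Replacing one such subterm by a hole gives
\[
\E[N\,1_{V=b}]\ =\ \frac{t_a(m)\,u_{ab}(n)}{t(n+m)},\qquad
\E N\ =\ \frac{t_a(m)\,u(n)}{t(n+m)}\ \sim\ c\,t_a(m)\,n .
\]
Two subterms of equal size at different nodes are disjoint. Replacing two of them by holes gives
\[
\E[N(N-1)]\ =\ \frac{t_a(m)^2\,v(n-m)}{t(n+m)}\ \sim\ \big(c\,t_a(m)\,n\big)^2 .
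\]
So the variance of $N/\E N$ tends to $0$. The sum in the lemma equals
\[
\sum_b\big|\E[(1-N/\E N)\,1_{V=b}]\big|\ \le\ \E\,|1-N/\E N|,
\]
which tends to $0$.
\end{proof}

Exchanging a subterm for one of another size now compares different values of $n$, in the spirit of Kesten's ratio theorem for self-avoiding walks \cite{Kesten}.

\begin{corollary}\label{shift}
$\|\nu_{n+d}-\nu_n\|\to0$ as $n\to\infty$ in $r+q\Z$.
\end{corollary}

\begin{proof}
The $\delta\in q\Z$ with $\|\nu_{n+\delta}-\nu_n\|\to0$ form a group. By Lemma \ref{marking} this group contains $m-m'$ whenever $t_a(m)>0$ and $t_a(m')>0$.
\end{proof}

\subsection{Returns to a value}
Fix $a\in A$, and let $H=\inf\{h\ge1:X_h=a\}$. Put
\[
e_b(j)\ :=\ \sum_{h\ge0}\Prob_a(h<H,\ X_h=b,\ S_h=j),\qquad e(j)\ :=\ \sum_be_b(j).
\]
Then $\sum_je(j)=\E_aH$, which may be infinite. Splitting a path of the chain at its last visit to $a$ gives
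\begin{equation}\label{last}
u_{ab}(n)\ =\ \sum_ju_{aa}(n-j)\,e_b(j),\qquad u(n)\ =\ \sum_ju_{aa}(n-j)\,e(j).
\end{equation}

\begin{lemma}\label{necessity}
If $\limsup_n\nu_n(a)>0$ then $\E_aH<\infty$.
\end{lemma}

\begin{proof}
The value $a$ occurs at infinitely many sizes, so $d>0$. Choose $m$ with $t_a(m)>0$, and choose $n_i\to\infty$ in $q\Z$ with $\nu_{n_i+m}(a)\to\varepsilon>0$. By Lemma \ref{marking} and Corollary \ref{shift},
\[
u_{aa}(n_i+ld)/u(n_i)\ \longrightarrow\ \varepsilon\qquad\text{for every fixed }l\in\Z .
\]
Let $s\in\{0,q,\ldots,d-q\}$. Put $n=n_i+s$ in the second identity of \eqref{last}, and divide by $u(n_i)$. Fatou's lemma gives
\[
1\ \ge\ \varepsilon\sum_{j\equiv s\ (\mathrm{mod}\ d)}e(j).
\]
Summing over $s$ gives $\E_aH\le d/(q\varepsilon)$.
\end{proof}

When $\E_aH<\infty$, let $Y=S_H$ be the size accumulated up to the first return, and let $d_a$ be the gcd of the possible values of $Y$. Note that $u_{aa}$ is the renewal sequence of $Y$.

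\begin{lemma}\label{lower}
If $\E_aH<\infty$ then
\[
\liminf_{n\to\infty,\ n\in d_a\Z}\ \frac{u_{aa}(n)}{u(n)}\ =\ \frac{d_a}{q\,\E_aH}.
\]
\end{lemma}

\begin{proof}
Write $u(n)\sim q\,n^{\beta-1}L(n)/\Gamma(\beta)$ on $q\Z$, with $L$ slowly varying. Let $\varphi(z)=\E z^{|C_1|}$. As $z\uparrow1$,
\[
\frac1{1-\varphi(z)}\ =\ \sum_nu(n)z^n\ \sim\ (1-z)^{-\beta}L\Big(\frac1{1-z}\Big).
\]
The size $|C_{h+1}|$ is independent of the first $h$ steps, so
\[
1-\E_az^Y\ =\ \sum_{h\ge0}\E_a\big[1_{h<H}(z^{S_h}-z^{S_{h+1}})\big]\ =\ (1-\varphi(z))\sum_je(j)z^j .
\]
The last sum tends to $\E_aH$. Apply Proposition \ref{karamata} to the series $\sum_n\Prob_a(Y>n)z^n=(1-\E_az^Y)/(1-z)$. It gives
\[
\Prob_a(Y>n)\ \sim\ \frac{\E_aH}{\Gamma(1-\beta)\,n^\beta L(n)} .
\]
Proposition \ref{GL}, applied to $Y/d_a$, now shows that the lower limit of $n\,\Prob_a(Y>n)\,u_{aa}(n)$ on $d_a\Z$ is $d_a/(\Gamma(\beta)\Gamma(1-\beta))$. This is the assertion.
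\end{proof}

For $\beta\le1/2$, which covers all of Proposition \ref{families}, the tail of $Y$ alone does not allow the lower limit to be replaced by a limit. Here the lower limit is enough, because the bounds it yields already have total mass $1$.

\begin{lemma}\label{sufficiency}
Suppose $\E_aH<\infty$. Let $R$ be the communicating class of $a$, and let $\pi$ be the stationary distribution on $R$. Then $d=d_a$. Moreover $R$ has a partition into $d/q$ sets $R_s$ of equal $\pi$-measure, indexed by the classes $s$ modulo $d$ in $r+q\Z$, such that
\[
\|\nu_n-\pi(\,\cdot\mid R_s)\|\ \longrightarrow\ 0\qquad\text{as }n\to\infty,\quad n\equiv s\pmod d .
\]
\end{lemma}

\begin{proof}
Fix $m$ with $t_a(m)>0$. For $b\in R$, all $n$ with $u_{ab}(n)>0$ are congruent modulo $d_a$, as one sees by appending a fixed path from $b$ to $a$. Let $R_s$ consist of those $b$ for which these $n$ satisfy $n+m\equiv s\pmod{d_a}$. There are $d_a/q$ possible classes $s$.

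By Proposition \ref{markov}(a), $\sum_je_b(j)=\pi(b)\,\E_aH$. Let $n\to\infty$ with $n+m\equiv s\pmod{d_a}$. Then \eqref{last}, Lemma \ref{lower} and Fatou's lemma give
\begin{equation}\label{fatou}
\liminf\ \frac{u_{ab}(n)}{u(n)}\ \ge\ \frac{d_a}q\,\pi(b)\qquad(b\in R_s).
\end{equation}
Summing over $b$ shows that $\pi(R_s)\le q/d_a$. The $d_a/q$ numbers $\pi(R_s)$ add up to $1$, so equality holds for every $s$.

Thus the right side of \eqref{fatou} is the probability distribution $\pi(\,\cdot\mid R_s)$. For probability distributions one has $\|\mu-\mu'\|=2\sum_b(\mu(b)-\mu'(b))^+$. So \eqref{fatou} and dominated convergence give convergence in norm, and Lemma \ref{marking} carries this over to $\nu_{n+m}$.

The limits for different $s$ have disjoint supports, so $d_a\mid d$ by Corollary \ref{shift}. Conversely, every possible value $j$ of $Y$ has $t_a(m+j)>0$, so $d\mid d_a$.
\end{proof}

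\begin{theorem}\label{main}
For a regular signature and a rule on a countable set, the following are equivalent:
\begin{enumerate}[(a)]
\item $P$ has a stationary probability distribution $\pi$,
\item $\limsup_n\nu_n(a)>0$ for some value $a$,
\item $d>0$, and $\nu_n$ converges in total variation along each residue class modulo $d$ in $r+q\Z$.
\end{enumerate}
If they hold then $\pi$ is unique, and the $d/q$ limits have disjoint supports and average $\pi$. In particular $\nu_n\to\pi$ along $r+q\Z$ iff $d=q$.

If they fail then there is a set $B\subseteq A$ with $\liminf\nu_n(B)=0$ and $\limsup\nu_n(B)=1$ along every arithmetic progression in $r+q\Z$.
\end{theorem}

\begin{proof}
By Proposition \ref{markov}(a), condition (a) says that $\E_aH<\infty$ for some $a$. So Lemma \ref{sufficiency} gives (a)$\Rightarrow$(c), and Lemma \ref{necessity} gives (b)$\Rightarrow$(a). The implication (c)$\Rightarrow$(b) is clear. By Lemma \ref{sufficiency}, the stationary distribution of any positive recurrent class is the average of the limits. Hence there is only one such class, and $\pi$ is unique.

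Suppose (b) fails. Then $\nu_n(F)\to0$ for every finite $F$. List the arithmetic progressions so that each appears infinitely often. Inductively choose $n_1<n_2<\cdots$ and disjoint finite sets $F_i$ such that $\nu_{n_i}(F_i)>1-1/i$, with $n_{2i-1}$ and $n_{2i}$ in the $i$th progression. Take $B=\bigcup_iF_{2i}$.
\end{proof}

\section{The Theorem of Broutin, Devroye and Fraiman Revisited}\label{revisited}

The statement proposed in \cite{BDF} is now a short deduction.

\begin{corollary}\label{BDF}
Let $\xi$ be as in Proposition \ref{families}(b), and let the set of values be countable. If the spine chain is coalescent and has a stationary distribution $\pi$, then the root value of the conditioned Galton--Watson tree converges to $\pi$ in total variation.
\end{corollary}

\begin{proof}
Suppose $t_a(m)>0$ and $t_b(m')>0$. Run two copies of the chain from $a$ and $b$ with the same randomness, and hence with the same contexts. They meet, so there are a value $a'$ and a size $j$ with $u_{aa'}(j)>0$ and $u_{ba'}(j)>0$. Then $a'$ occurs at the sizes $m+j$ and $m'+j$, so $d\mid m-m'$. Thus $d=q$, and Theorem \ref{main} applies.
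\end{proof}

It is remarked in \cite{BDF} that, for finitely many values, the theorem holds for every critical offspring distribution. This is false for countably many values. So Corollary \ref{BDF} does not follow from local convergence of the trees alone.

\begin{theorem}\label{counter}
There are an offspring distribution with mean $1$ and a deterministic rule with values in $\N$ such that the spine chain is coalescent and has a stationary distribution, but the sequence $(\nu_n)$ is not tight.
\end{theorem}

\begin{proof}
Choose integers $2\le m_1<k_1<m_2<k_2<\cdots$ with $k_j\ge(2^jm_j)^4$ and $m_{j+1}\ge k_j^7$. Let
\[
\Prob(\xi=k_j)=k_j^{-7},\qquad \Prob(\xi=m_j)=(2^{-j}-k_j^{-6})/m_j,
\]
and put the remaining probability at $0$. Then $\E\xi=1$. Let $D(k_j)=2k_j^2$, and let $D(l)=0$ for all other $l$. A node whose $l$ children have the values $a_1,\ldots,a_l$ receives the value
\[
\max\big(\{D(l)\}\cup\{a_i-1: a_i\ge l\}\big).
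\]

\medskip\noindent
{\bf Claim 1:} The spine chain is coalescent and has a stationary distribution.

As long as two copies with the same randomness differ, the larger of their values drops by at least $1$ at each step. So they meet.

Let $W$ be the value of an unconditioned tree. It is at most the maximum, over the nodes, of $(D(\text{degree})-\text{depth})^+$. The expected number of nodes at each depth is $1$, so
\[
\E W^2\ \le\ \sum_{h\ge0}\E\big[((D(\xi)-h)^+)^2\big]\ \le\ \E D(\xi)^3\ =\ 8\sum_jk_j^{-1}\ <\ \infty .
\]
Let $\zeta$ be the size-biased version of $\xi$, and let the $W_i$ be independent copies of $W$. One step of the chain satisfies $X_1\le\max(X_0-1,M)$, where
\[
M\ =\ D(\zeta)+\sum_{i=1}^{\zeta-1}W_i\,1_{W_i\ge\zeta},\qquad
\E M\ \le\ \E[\xi D(\xi)]+\E W^2\ <\ \infty .
\]
So $\E_aX_1-a\le-1+\E(M-a+1)^+$, and Proposition \ref{markov}(b) applies.

\medskip\noindent
{\bf Claim 2:} For suitable sizes $n_j\in(k_j,k_j^2]$, the root value exceeds $k_j^2$ with probability tending to $1$.

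Build an unconditioned tree by using independent copies $\xi_1,\xi_2,\ldots$ of $\xi$ as its degrees in depth-first order. Its size is the least $n$ with $\xi_1+\cdots+\xi_n<n$. Let $I_j$ be the event that the size lies in $(k_j,k_j^2]$. The truncated variables $\xi_i'=\xi_i1_{\xi_i\le m_j}$ lie in $[0,m_j]$ and have mean at most $1-2^{-j}$.

Suppose $I_j$ holds and no node has degree $k_j$. Then all degrees are at most $m_j$, and $\xi_1'+\cdots+\xi_{k_j}'\ge k_j$. By Hoeffding's inequality this has probability at most
\[
\exp\big(-2k_j/(2^jm_j)^2\big)\ \le\ \exp\big(-2\sqrt{k_j}\big).
\]
On the other hand, $I_j$ holds if $\xi_1=k_j$ and $\xi_2+\cdots+\xi_{k_j^2}<k_j^2-k_j$. The second condition has probability tending to $1$. Indeed, truncation alters the sum with probability at most $2k_j^{-5}$, and Hoeffding's inequality applies to the truncated sum. Hence $\Prob(I_j)\ge(1-o(1))k_j^{-7}$.

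So, given $I_j$, a node of degree $k_j$ is present with probability tending to $1$. By averaging, the same holds given that the size is $n_j$, for some $n_j\in(k_j,k_j^2]$. Such a node has value at least $2k_j^2$. All degrees and depths in the tree are less than $k_j^2$. The value therefore drops by at most $1$ at each step toward the root, and it stays above $k_j^2$.
\end{proof}

\section{The Density of Truth}\label{logic}

In this section the rule is an algebra. A context is \emph{constant} if its value does not depend on the value of its hole.

\subsection{Algebras with a constant context}
Suppose the signature is regular and some context has the constant value $a_0$. Then there are $h$ and $\eta>0$ such that
\begin{equation}\label{doeblin}
P^h(a,a_0)\ \ge\ \eta\qquad\text{for all }a.
\end{equation}
So $a_0$ is positive recurrent. Every term can be put into the hole, so the differences of the sizes at which $a_0$ occurs have gcd $q$. Theorem \ref{main} gives $\nu_n\to\pi$.

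In this special case convergence can also be obtained by the coupling argument of \cite{BDF}; see also \cite{LS}. The system \eqref{system} yields a complete expansion.

\begin{proposition}\label{expansion}
Suppose the signature is finite and the algebra has a constant context. Then there are $\pi_1,\pi_2,\ldots\in\ell^1(A)$ such that, for every $k$ and for $n\in r+q\Z$,
\[
\big\|\nu_n-\pi-\pi_1/n-\cdots-\pi_k/n^k\big\|\ =\ O(n^{-k-1}).
\]
\end{proposition}

\begin{proof}
The right side of \eqref{system} is a continuous polynomial map $\bG$ from $\mathbb C\times\ell^1(A)$ to $\ell^1(A)$. The solution $\bT(x)$ is continuous in norm for $|x|\le\rho$. The derivative of $\bG$ in $\mathbf y$ at $(x,\bT(x))$ has norm at most $G_y(\rho,\|\bT(x)\|)$.

Suppose $|x|=\rho$ and $x^q\ne\rho^q$. Then $|T_{a_0}(x)|<T_{a_0}(\rho)$, so $\|\bT(x)\|<\tau$ and the derivative has norm less than $1$. By the implicit function theorem, $\bT$ continues analytically across $x$.

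Near $\rho$, let $\ell^1_0$ be the subspace of vectors with sum $0$, and write $\bT(x)=T(x)\pi+\mathbf z(x)$. Then $(x,T(x),\mathbf z(x))$ solves the equation
\[
\mathbf z\ =\ \bG(x,y\pi+\mathbf z)-G(x,y)\pi
\]
in $\ell^1_0$. At $x=\rho$ the derivative of the right side in $\mathbf z$ is $\mathbf z\mapsto\mathbf zP$. By \eqref{doeblin}, $\|\mathbf zP^h\|\le(1-\eta)\|\mathbf z\|$ on $\ell^1_0$, so $I-P$ is invertible there. Hence $\mathbf z(x)$ is a holomorphic function of $(x,T(x))$. Thus $\bT(x)$ is a convergent power series in $\sqrt{1-x/\rho}$, with coefficients in $\ell^1(A)$.

The other singularities on $|x|=\rho$ are rotations of this one, since $\bT(x)/x^r$ is a function of $x^q$. The contour estimates of singularity analysis \cite[Chapter VI]{FS} hold with the norm in place of the absolute value. They expand $n^{3/2}(t_a(n))_{a\in A}$ in powers of $1/n$. Now divide by the corresponding expansion of $n^{3/2}t(n)$.
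\end{proof}

\begin{corollary}
Fix finitely many propositional variables. Consider intuitionistic logic, an intermediate logic, a normal modal logic with finitely many modalities, or the logic BCK. Let $B$ be a nonempty set of formulas closed under provable equivalence, for example the set of theorems. Then the proportion of the formulas of size $n$ that lie in $B$ is $\pi(B)+O(1/n)$, with $\pi(B)>0$ and with an error bound independent of $B$.
\end{corollary}

\begin{proof}
Give all symbols size and weight $1$. Provable equivalence is a congruence; let $A$ be the quotient algebra. With $\top=(p\to p)$, the context $(\hole\to\top)\to\psi$ is constant, and its value is the class of $\psi$. So $\pi$ is positive on every class by \eqref{doeblin}, and Proposition \ref{expansion} applies.
\end{proof}

\subsection{First-order sentences}
Fix a nonempty finite set of relation symbols of positive arity. Write variables as de Bruijn indices: the index $i\ge1$ refers to the $i$th enclosing quantifier. An atom $R(i_1,\ldots,i_k)$ has size $1+i_1+\cdots+i_k$, and each of $\neg,\wedge,\vee,\forall,\exists$ has size $1$. A \emph{sentence} is a formula in which every index is bound.

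No context turns all formulas into sentences. So the following application needs Theorem \ref{main} itself.

\begin{theorem}\label{sentences}
Let $B$ be a nonempty set of sentences closed under logical equivalence. Then the proportion of the sentences of size $n$ that lie in $B$ converges to a positive limit. The convergence is uniform in $B$.
\end{theorem}

\begin{proof}
Treat the atoms as symbols of arity $0$, and give all symbols weight $1$. Then $G(x,y)=g(x)+3xy+2xy^2$, where the generating function $g$ of the atoms has radius of convergence $1$. The equation $(1-3x)^2=8xg(x)$ has a root $\rho\in(0,1/3)$. So Proposition \ref{families}(a) applies, with $\tau=(1-3\rho)/(4\rho)$. We consider two algebras and then combine them.

Formulas are interpreted in a nonempty structure, together with an infinite sequence of elements for the free indices. Logical equivalence is then a congruence. The quotient algebra has the constant context $\hole\vee\top$, where $\top$ is a valid sentence. So the equivalence class of a random formula of size $n$ is tight.

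Let $\lambda(\psi)$ be the least number of quantifiers that must be put in front of $\psi$ to obtain a sentence. Negation preserves $\lambda$, a binary connective takes the maximum, and a quantifier replaces $\lambda$ by $(\lambda-1)^+$. In the corresponding chain, the state $j$ goes to
\[
j,\qquad (j-1)^+,\qquad \max(j,W)
\]
with probabilities $\rho$, $2\rho$ and $1-3\rho$. Here $W=\lambda(\psi)$, where $\psi$ has probability $\rho^{|\psi|}/\tau$.

We check that $\E W<\infty$. The number $\lambda(\psi)$ is the maximum of $(\lambda(\theta)-i)^+$ over the occurrences of atoms $\theta$ in $\psi$, where $i$ counts the quantifiers above the occurrence. The contexts with exactly $i$ quantifiers above the hole have total mass $(2\rho)^i/(1-(1-2\rho))^{i+1}=1/(2\rho)$. Bounding the maximum by a sum gives
\[
\tau\,\E W\ \le\ \frac1{2\rho}\sum_\theta\rho^{|\theta|}\lambda(\theta)^2\ <\ \infty .
\]
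The drift at $j\ge1$ is at most $-2\rho+\E(W-j)^+$. By Proposition \ref{markov}(b) and Theorem \ref{main}, the value of $\lambda$ on a random formula of size $n$ is tight.

Now let the value of $\psi$ be the pair formed by its class and $\lambda(\psi)$. This pair is tight, so condition (b) of Theorem \ref{main} holds. If $\psi$ is a sentence then $\psi$ and $\forall\psi$ have the same value, so $d=1$. Hence the pair converges in total variation to some $\pi$.

The support of $\pi$ is closed under contexts. For a sentence $\psi$, the context $(\forall^j\hole\vee\top)\wedge\psi$ sends every value with second coordinate $j$ to the value of $\psi$. So $\pi$ is positive on the value of every sentence. Conditioning on $\lambda=0$ finishes the proof.
\end{proof}

For example, if ZFC is consistent then the proportions of provable, refutable and independent sentences of set theory all converge to positive limits. So does the proportion of true sentences of arithmetic, when addition and multiplication are written as relations.

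\section{Some Open Problems about Values of Random Trees}\label{open}

\begin{question}
For which critical offspring distributions does Corollary \ref{BDF} hold for every rule?
\end{question}

By Proposition \ref{families} and Theorem \ref{counter}, this class contains the stable domains of attraction of index greater than $1$, but not every critical distribution.

\begin{question}
Does Theorem \ref{main} have an analogue for uncountable sets of values, with positive Harris recurrence as the hypothesis?
\end{question}

\begin{question}
Is the density of truth of full intuitionistic logic in two variables a transcendental number?
\end{question}

\appendix
\section{Three Examples}\label{examples}

\begin{example}
In random plane trees, let the value be the size modulo $k$. Then $q=1$, $d=k$, and $\pi$ is uniform. The limits in Theorem \ref{main} are the $k$ point masses, so residue classes cannot be avoided.
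\end{example}

\begin{example}
In the same trees, let the value be the number of leaves modulo $k\ge2$. The chain is a random walk on $\Z/k\Z$ and is not coalescent, so the theorem of \cite{BDF} does not apply. Adding a unary node preserves the value, so $d=1$. Theorem \ref{main} gives convergence to the uniform distribution.
\end{example}

\begin{example}
In parking on a conditioned Galton--Watson tree, an independent number $Q$ of cars arrives at each node. The node passes $(Q+a_1+\cdots+a_k-1)^+$ cars to its parent, where the $a_i$ are the numbers it receives from its children. If $\Prob(Q\le1)>0$ then the value $0$ occurs at every size, so $d=q$. Thus for $\xi$ as in Proposition \ref{families}(b), the number of cars leaving the root either converges in law or tends to infinity in probability. No moment assumption on $Q$ is needed.
\end{example}

\section{Background from Probability}\label{background}

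\subsection{Markov chains}

\begin{proposition}\label{markov}
Consider a Markov chain on a countable set, not necessarily irreducible.
\begin{enumerate}[(a)]
\item Suppose the return time $H$ to a state $a$ has $\E_aH<\infty$. Then the class of $a$ is closed and carries the stationary distribution
\[
\pi(b)\ =\ \frac1{\E_aH}\sum_{h\ge0}\Prob_a(h<H,\ X_h=b).
\]
Every stationary distribution is a mixture of distributions of this form.
\item (Foster's criterion) Suppose the states are nonnegative integers and $\E_jX_1<\infty$ for all $j$. If $\E_jX_1-j\le-\varepsilon<0$ outside a finite set $F$, then there is a stationary distribution.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is classical; see \cite[Vol.~I, Chapter XV]{Feller}. For (b), there is a constant $M$ with
\[
0\ \le\ \E_jX_h\ \le\ j-\varepsilon h+M\sum_{i<h}\Prob_j(X_i\in F).
\]
So some state of $F$ is visited with positive mean frequency, and it is therefore positive recurrent.
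\end{proof}

\subsection{Regular variation}

\begin{proposition}[Karamata; see {\cite[Vol.~II, \S XIII.5]{Feller}}]\label{karamata}
Let $c_n\ge0$, let $\sigma>0$, and let $L$ be slowly varying. Then $\sum_nc_nz^n\sim(1-z)^{-\sigma}L(1/(1-z))$ as $z\uparrow1$ iff $c_0+\cdots+c_n\sim n^\sigma L(n)/\Gamma(\sigma+1)$. For monotone $c_n$ this is equivalent to $c_n\sim n^{\sigma-1}L(n)/\Gamma(\sigma)$.
\end{proposition}

\begin{proposition}[Gnedenko; see {\cite[\S4.2]{IL}}]\label{LLT}
Let $\xi$ be as in Proposition \ref{families}(b), with span $q$, and let $Z_n$ be a sum of $n$ independent copies. There are a sequence $b_n$, regularly varying of index $1/\alpha$, and a continuous density $p$ with $p(0)>0$, such that
\[
\sup_{k\in q\Z}\Big|\frac{b_n}q\,\Prob(Z_n=k)-p\Big(\frac{k-n}{b_n}\Big)\Big|\ \longrightarrow\ 0 .
\]
\end{proposition}

\begin{proposition}[Garsia and Lamperti \cite{GL}]\label{GL}
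Let $Y$ take positive integer values whose gcd is $1$. Suppose $\Prob(Y>n)$ is regularly varying of index $-\beta$, with $0<\beta<1$. Let $c_n$ be the probability that $n$ is a partial sum of a sequence of independent copies of $Y$. Then
\[
\liminf_{n\to\infty}\ n\,\Prob(Y>n)\,c_n\ =\ \frac1{\Gamma(\beta)\Gamma(1-\beta)} .
\]
\end{proposition}

\end{document}
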